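\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.15cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\AllSAS}{\textsc{All SASs}}
\newcommand{\AllSUS}{\textsc{All SUSs}}
\newcommand{\Census}{\textsc{Census}}
\newcommand{\DM}{\textsc{Dictionary Matching}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Listing Shortest Absent or Unique Substrings\\ Is as Hard as Building Wavelet Trees}
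\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charalampopoulos, Mohamed, Pissis, Verbeek, and Zuba recently used wavelet trees to find a \emph{shortest unique substring} (SUS) or a \emph{shortest absent substring} (SAS) of a packed binary string of length $n$ in $\cO(n/\sqrt{\log n})$ time. They asked whether this bound is conditionally optimal.

For the task of listing all SASs, we answer this question with an equivalence. The SASs can be listed, as a bit-vector, in $\cO(n/\log^{1/2+\Omega(1)}n)$ expected time if and only if the wavelet tree of an arbitrary sequence of $N$ integers from $[0,N)$ can be built in $\cO(N\log^{1/2-\Omega(1)}N)$ expected time. Any such improvement would therefore lower the exponent $1/2$ for counting inversions and for dictionary matching. The same hardness holds for listing all SUSs over four letters. Our reduction encodes each integer as a short, randomly masked string, and recovers the wavelet tree from the set of substrings that occur. We also reduce dictionary matching with patterns of length at most $\log n$ to finding a single SUS, and general dictionary matching to counting SUSs.
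\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{shortest absent substring} (SAS) of a string $S$ is a string of minimum length, over the alphabet of $S$, that has no occurrence in $S$. A \emph{shortest unique substring} (SUS) is a string of minimum length that has exactly one. For example, the SASs of $S=\texttt{0010110}$ are \texttt{000}, \texttt{100}, and \texttt{111}, and its SUSs are \texttt{00} and \texttt{11}. Both notions serve as signatures of genomes and appear in alignment-free sequence comparison; see~\cite{source} for references. Over a constant alphabet, the suffix tree yields all SASs and all SUSs in $\cO(n)$ time, where $n=|S|$.

We work in the word RAM with words of $w=\Theta(\log n)$ bits. A string over a constant alphabet can then be \emph{packed} into $\cO(n/\log n)$ words, so linear time need not be optimal. Although there may be $\Theta(n)$ SASs or SUSs, they also fit into $\cO(n/\log n)$ words. We represent the SASs by a bit-vector indexed by all strings of their length, and the SUSs by a bit-vector indexed by starting positions. In the example, these are \texttt{10001001} and \texttt{1000100}. By \emph{listing} the SASs or SUSs we mean computing this bit-vector.

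Charalampopoulos, Mohamed, Pissis, Verbeek, and Zuba~\cite{source} find one SUS or one SAS in $\cO(n/\sqrt{\log n})$ time. For an input of $N$ words this is $\cO(N\sqrt{\log N})$, the bound known for counting inversions~\cite{CP10}, building wavelet trees~\cite{BGKS15,MNV16}, and computing the Burrows--Wheeler transform (BWT)~\cite{KK19}, a longest common substring~\cite{LCS}, or the LZ77 factorization~\cite{KK24}. The exponent $1/2$ has not been lowered for any of these problems. Kempa and Kociumaka~\cite{KK25} arranged them in a hierarchy whose easiest problem is \DM. The authors of~\cite{source} asked whether their bound is conditionally optimal. They pointed out that the reductions of~\cite{KK25} concern finding an occurrence, whereas SUSs and SASs are defined by missing occurrences. This leads to the following question:
\begin{center}
\emph{Is computing SASs or SUSs easier than building the wavelet tree that the known algorithms use?}
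\end{center}

\subparagraph{Our results.}
For listing, the answer is no: a better exponent for listing gives a better exponent for the wavelet tree of an \emph{arbitrary} sequence. The reduction is randomized, but its output is always correct.

\begin{theorem}[Hardness]\label{thm:main}
Let $\varepsilon\in(0,\frac12]$. Suppose that all SASs of a packed binary string, or all SUSs of a packed string over four letters, can be listed in $\cO(n/\log^{1/2+\varepsilon}n)$ expected time. Then the wavelet tree of any sequence of $N$ integers from $[0,N)$ can be built in $\cO(N\log^{1/2-\varepsilon/3}N\log\log N)$ expected time.
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
Let $\varepsilon\in[0,\frac12)$. If such wavelet trees can be built in $\cO(N\log^{1/2-\varepsilon}N)$ (expected) time, then all SASs of a packed binary string can be listed in $\cO(n/\log^{1/2+\varepsilon}n)$ (expected) time. In particular, they can be listed deterministically in $\cO(n/\sqrt{\log n})$ time.
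\end{theorem}

\begin{corollary}\label{cor:inv}
Under the hypothesis of Theorem~\ref{thm:main}, the inversions in an array of $N$ integers of $\cO(\log N)$ bits can be counted, and \DM{} on $N$ words can be solved, in $\cO(N\log^{1/2-\varepsilon/3}N\log\log N)$ expected time.
\end{corollary}

Thus $\cO(n/\sqrt{\log n})$ is optimal for listing SASs, up to a factor $\log^{o(1)}n$, unless the exponent of Chan and P\u{a}tra\c{s}cu~\cite{CP10} for counting inversions can be improved. The same problem underlies the conditional optimality of BWT construction~\cite{KK19}.

Simpler reductions give hardness for problems with a short output, including the SUS problem of~\cite{source}.

\begin{theorem}[Short outputs]\label{thm:single}
Let $\beta\in[0,1]$. Suppose that one SUS of a packed string over three letters can be found in $\cO(n/\log^{\beta}n)$ time. Consider a packed binary text of length $n$ and $\cO(n/\log n)$ patterns of common length $m=\Theta(\log n)$.
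\begin{enumerate}
\item We can decide whether every pattern occurs in $\cO(n/\log^\beta n)$ time.
\item If $m\le\log n$, we can decide whether some pattern occurs in $\cO(n\log\log n/\log^\beta n)$ expected time, with constant one-sided error.
\item If the algorithm also returns the number of SUSs, we can decide whether some pattern occurs in $\cO(n/\log^\beta n)$ time, for any $m=\Theta(\log n)$.
\end{enumerate}
\end{theorem}

Two cases of the question in~\cite{source} remain open. We prove no hardness for finding a \emph{single} SAS. For a single SUS, part~(2) does not cover the pattern length $2\lfloor\log n\rfloor$ used in~\cite{KK25}.

\subparagraph{Our techniques and paper organization.}
The list of SASs only tells us which strings of one length, about $\log n$, occur. It records neither positions nor multiplicities, while a wavelet tree records the exact order of the elements in every node. We bridge this gap in two steps.

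In Section~\ref{sec:census}, we use either listing algorithm to compute a \emph{census} of many short strings: for each offset, the set of length-$k$ windows seen at that offset. In Section~\ref{sec:wavelet}, we build a wavelet tree $d\ll\sqrt{\log N}$ levels at a time. The standard algorithm spends one random access per element to fetch its next $d$ bits, and we replace these accesses by a single census. Each element is encoded as a masked string in which a sliding window gradually loses the index of the element and gains its value. Check bits make wrong continuations of a window die out quickly, so the next $d$ bits can be decoded.

To beat one operation per element, many elements must be decoded together, so their windows must be nearly equal. Yet each window must identify its element. How fast the index should be dropped to achieve both depends on the input. We summarize this rate, for each element, by a $d$-bit \emph{profile}, and try the few rates consistent with it.

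Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}, and Section~\ref{sec:single} proves Theorem~\ref{thm:single}. Section~\ref{sec:prel} collects definitions and tools.

\subparagraph{Other related work.}
The closest earlier results are the reduction from counting inversions to the BWT~\cite{KK19} and the reductions from \DM{} in~\cite{KK25}. The BWT is defined by a sorted order, which our target problems do not provide. Several of our ingredients are borrowed. Processing a few levels at a time on packed digits comes from~\cite{CP10,BGKS15,MNV16}. A central marker aligns strings in~\cite{KK25}, and de Bruijn sequences are used for SASs in~\cite{source}. Recovering a string by following its windows through a lossy set is how de Bruijn graphs stored in Bloom filters are traversed~\cite{Pell12}, and our analysis of wrong continuations is in the spirit of sequential decoding~\cite{Woz57}. The proof of Theorem~\ref{thm:converse} follows the use of wavelet trees on sampled positions in~\cite{KK19,source}.

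\section{Preliminaries}\label{sec:prel}

\subparagraph{Strings.}
Positions start at $0$, and $S[i\dd j)=S[i]\cdots S[j-1]$. All strings and bit-vectors are packed, logarithms are binary, and inputs are assumed to be sufficiently large. We write $\overline S$ for the bitwise complement of a binary string and $\oplus$ for bitwise exclusive or. The \emph{colexicographic} order is the lexicographic order of the reversed strings. The \emph{$k$-spectrum} of a binary string $S$ is the bit-vector, indexed by $\{0,1\}^k$, that marks the strings occurring in $S$.

\subparagraph{Wavelet trees.}
The \emph{wavelet tree}~\cite{GGV03} of a sequence $X$ of $N$ strings from $\{0,1\}^b$, where $b\le\lceil\log N\rceil$, has a node for each binary string $v$ with $|v|<b$. This node stores a bit-vector $B_v$ that lists, in the order of $X$, the bit following $v$ in each element with prefix $v$. The tree can be built in $\cO(N\sqrt{\log N})$ time, and constant-time rank queries on a bit-vector can be supported after preprocessing linear in its number of words~\cite{BGKS15,MNV16}.

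\subparagraph{Problem definitions.}
We consider the following problems.

\defproblem{\AllSAS}{A binary string $S$ of length $n$.}{The length $\ell$ of the SASs of $S$, and the bit-vector of length $2^\ell\le2n$ that marks them.}

\defproblem{\AllSUS}{A string $S$ of length $n$ over four letters.}{The length of the SUSs of $S$, and the bit-vector that marks their starting positions.}

\defproblem{\DM}{A binary text of length $n$ and $\cO(n/\log n)$ patterns of common length $m=\Theta(\log n)$.}{Whether some pattern occurs in the text.}

\subparagraph{Packed primitives.}
We use three standard tools. The first lets us describe packed computations as passes over tapes.

\begin{lemma}[cf.~\cite{HPV75}]\label{lem:tape}
Fix a multitape Turing machine. After $\cO(\sqrt n)$-time preprocessing, any computation of $T=n^{\cO(1)}$ steps on an input of length $\cO(T)$ can be simulated in $\cO(1+T/\log n)$ time, with packed input and output.
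\end{lemma}
\begin{proof}
Cut the tapes into blocks of $c=\lfloor\delta\log n\rfloor$ cells, for a small constant $\delta>0$. The next $c$ steps involve only three blocks around each head, so their effect can be tabulated.
\end{proof}

We call the steps of such a machine \emph{tape steps}. For example, radix sort stably orders $M$ records of $\ell$ bits by a $b$-bit key in $\cO(M\ell b)$ tape steps.

\begin{lemma}\label{lem:index}
Consider a bit-vector indexed by $\{0,1\}^k$, where $k=\Theta(w)$. We can permute the $k$ index positions, and complement any of them, in $\cO(2^k\log w/w)$ time.
\end{lemma}
\begin{proof}
Use blocks of $2^c=\Theta(w)$ bits. Exchanging two index positions, or complementing one, takes $\cO(1)$ shifts and masks per block. With $\cO(c)$ such operations we settle the $c$ least significant positions. What remains is a permutation of whole blocks, whose destinations are computed from two tables of size $\cO(2^{k/2})$.
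\end{proof}

\begin{lemma}\label{lem:few}
Given a binary text of length $n$ and $\cO(\sqrt n)$ patterns of length $\cO(\log n)$, we can determine which patterns occur in $\cO(n/\log n)$ time.
\end{lemma}
\begin{proof}
Tabulate the transitions of the Aho--Corasick automaton~\cite{AC75} on blocks of $\lfloor\frac14\log n\rfloor$ letters. Scan the text block by block, marking the pairs (state, block) that are used. Then replay each of the $\cO(n^{3/4}\log n)$ marked pairs, and the last incomplete block, letter by letter.
\end{proof}

\section{From Shortest Absent or Unique Substrings to a Census}\label{sec:census}

Both cases of Theorem~\ref{thm:main} pass through one intermediate problem. We call $Z[t\dd t+k)$ the \emph{window} of a string $Z$ at \emph{offset} $t$.

\defproblem{\Census}{Integers $k=\Theta(w)$ and $r\le\frac34k$, and at most $2^k$ binary strings of length $k+r$.}{For each $t\in[0,r]$, the bit-vector indexed by $\{0,1\}^k$ that marks the windows of these strings at offset $t$.}

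Throughout this section, $\varepsilon\in(0,\frac12]$ and all time bounds are in expectation.

\subsection{Absent Case}

To obtain a $k$-spectrum, we must make all shorter strings occur without losing information about length $k$.

\begin{lemma}\label{lem:spectrum}
If \AllSAS{} can be solved in $\cO(n/\log^{1/2+\varepsilon}n)$ time, then the $k$-spectrum of a binary string $S$ of length $n=\Theta(2^k)$ can be computed within the same bound.
\end{lemma}
\begin{proof}
Let $p(x)=\sum_{i<k}p_ix^i$ be a primitive polynomial of degree $k-1$ over $\mathbb F_2$. We find one in $2^{k/2}k^{\cO(1)}$ time by factoring $2^{k-1}-1$ and testing random polynomials. Let $Z$ be a nonzero string of length $2^{k-1}+k$ in which every length-$k$ substring $U$ satisfies $\sum_ip_iU[i]=0$. This is a maximal-length shift register sequence, so it contains every nonzero string of length $k-1$~\cite{Golomb}. Each $k-1$ bits of $Z$ are a linear function of the preceding $k-1$ bits. Hence two tables of size $\cO(2^{k/2})$ generate $Z$ in $\cO(n/\log n)$ time.

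We solve \AllSAS{} on $S\cdot Z\cdot0^{k-1}$ and on $S\cdot\overline Z\cdot1^{k-1}$. Both strings contain all strings of length $k-1$, so the answers give their $k$-spectra. (A spectrum is all ones if the returned length exceeds $k$.) As $p$ is irreducible, $\sum_ip_i=1$. Every length-$k$ substring $U$ of $\overline Z$ thus satisfies $\sum_ip_iU[i]=1$ and does not occur in $Z$. The intersection of the two spectra therefore agrees with the spectrum of $S$, except possibly on the at most $4k$ strings that cross a concatenation point. We test those using Lemma~\ref{lem:few}.
\end{proof}

\begin{lemma}\label{lem:sas-census}
If \AllSAS{} can be solved in $\cO(n/\log^{1/2+\varepsilon}n)$ time, then \Census{} can be solved in $\cO(2^kk^{1/2-\varepsilon}\log^2k)$ time.
\end{lemma}
\begin{proof}
Let $g=\lceil\log k\rceil+2$. We perform $\lceil\log k\rceil$ rounds. In each round, we draw a uniformly random $R\in\{0,1\}^{k+r}$ and process every remaining input string $Z$ for which $Z'=Z\oplus R$ avoids $0^g$. A string fails this test with probability at most $2k\cdot2^{-g}\le\frac12$.

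We concatenate $Z'[0\dd r)\cdot0^g1\cdot Z'[r\dd k+r)\cdot1$ over the processed strings, pad with ones to length $\Theta(k2^k)$, and compute the $(k+g+1)$-spectrum by Lemma~\ref{lem:spectrum}. The marker $0^g1$ occurs only where we inserted it. So, for $|U|=r-t$ and $|V|=k-r+t$, the string $U0^g1V$ occurs if and only if $UV$ is the window at offset $t$ of some $Z'$.

Since $|V|\ge k/4$, the entries for one offset form contiguous fragments of at least $2^{k/4}$ bits. We copy them, undo the mask by Lemma~\ref{lem:index}, and add them to the output. A round takes $\cO(2^k(k^{1/2-\varepsilon}+\log k))$ time. In expectation, at most $2^k/k$ strings remain after the last round, and we handle each in $\cO(k)$ time.
\end{proof}

\subsection{Unique Case}

\begin{lemma}\label{lem:sus-census}
If \AllSUS{} can be solved in $\cO(n/\log^{1/2+\varepsilon}n)$ time, then \Census{} can be solved in $\cO(2^kk^{1/2-\varepsilon}\log k)$ time.
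\end{lemma}
\begin{proof}
The \emph{block} of $Z\in\{0,1\}^{k+r}$ is $Z[0\dd r+1)\cdot\$\cdot Z[r+1\dd k+r)$, padded with letters $\#$ to length $2^{\lceil\log4k\rceil}$. Our string starts with $\#^{k+1}$. It continues with the \emph{reference blocks}, which are the blocks of $Y\cdot Y[0\dd r)$ for all $Y\in\{0,1\}^k$ in lexicographic order. It ends with two copies of the block of each input string.

A fragment of length at most $k+1$ contains letters other than $\#$ from at most one block. If there is no such block, or it is an input block, then the fragment occurs twice. So suppose that it is the reference block of $Y$. If the fragment has fewer than $k$ binary letters, then flipping a bit of $Y$ that it does not use gives a second occurrence. Otherwise it contains $\$$, because each side of $\$$ has fewer than $k$ binary letters. It then has length $k+1$, starts at an offset $t\in[0,r]$ of the block, and its binary letters spell $Y[t\dd k)Y[0\dd t)$. It occurs in no other reference block. Hence it is unique if and only if this rotation of $Y$ is not a window at offset $t$ of an input string.

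If the SUSs are longer than $k+1$, the census is all ones. Otherwise, the bit-vector of SUSs, restricted to the reference blocks, gives the complement of the census indexed by pairs $(Y,t)$. Using Lemma~\ref{lem:index}, we move $t$ to the front of the index and then rotate $Y$ for each $t$. This takes $\cO(2^k\log k)$ time.
\end{proof}

\section{Constructing a Wavelet Tree from a Census}\label{sec:wavelet}

Let $N=2^\lambda$, and set
\[
d=\lceil\lambda^{1/2-\varepsilon/3}\log\lambda\rceil,\qquad
q=\Big\lceil\frac{\lambda\log\lambda}{d^2}\Big\rceil,\qquad
K=\Big\lfloor\frac{\lambda}{16d}\Big\rfloor,\qquad h=Kd,\qquad \tau=2^{3d}.
\]
Note that $d=o(\lambda)$ and that $2^d$ exceeds every fixed power of $\lambda$. Until Section~\ref{sec:together}, the input $X$ consists of $N$ strings of $h$ bits. We split $X[i]$ into $d$-bit \emph{digits} $x_0(i),\dots,x_{K-1}(i)$, from left to right. We also write $y_a(i)=\lfloor i/2^{ad}\rfloor\bmod2^d$ for the digits of the position $i$ itself.

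The construction has $K$ \emph{phases}. Let $L_j$ be the list of all positions $i$, sorted by $(x_0(i),\dots,x_{j-1}(i),i)$. Phase $j$ finds the digits $x_j(i)$ in the order of $L_j$, and these determine $d$ levels of the tree. A phase must take $o(N)$ time, so we cannot store $L_j$ explicitly.

\subsection{Cells and Profiles}

\begin{definition}[Cell]
For a phase $j\in[0,K)$ and a \emph{height} $a\in[0,2K]$, the \emph{cell} $C(i,j,a)$ consists of the positions $i'$ that agree with $i$ on $x_0,\dots,x_{j-1}$ and satisfy $\lfloor i'/2^{ad}\rfloor=\lfloor i/2^{ad}\rfloor$. It is \emph{heavy} if it has at least $\tau$ elements or $a=2K$, and \emph{light} otherwise.
\end{definition}

Cells of different heights are considered distinct. Cells grow with $a$ and shrink with $j$, and cells of height $0$ are singletons.

\begin{definition}[Home and Profile]
Let $a(i,j)$ be the largest $a$ for which $C(i,j,a)$ is light. The \emph{home} of $i$ in phase $j$ is the heavy cell $C(i,j,a(i,j)+1)$. The \emph{profile} of $i$ is the non-decreasing function $\pi_i(j)=\lfloor a(i,j)/q\rfloor$.
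\end{definition}

There are few homes, so we can afford to describe each one in full. Given the home of $i$, the single digit $y_{a(i,j)}(i)$ narrows $i$ down to fewer than $\tau$ positions.

\begin{lemma}\label{lem:profile}
A profile can be stored in $d$ bits, and all profiles can be computed in $\cO(Nd)$ time.
\end{lemma}
\begin{proof}
For each $g\ge1$ with $gq<2K$, let $\theta_g(i)\in[0,K]$ be the number of phases $j$ in which $C(i,j,gq)$ is heavy. Then $\pi_i(j)=|\{g:\theta_g(i)\le j\}|$. There are fewer than $2K/q\le d/(8\log\lambda)$ values of $g$, so the numbers $\theta_g(i)$ fit into $d$ bits.

Fix $g$ and radix sort the positions by $(\lfloor i/2^{gqd}\rfloor,X[i])$. Every cell of height $gq$ is an interval of this list. For each interval of $\tau$ consecutive entries, compute the number of phases in which its first and last entries share a cell of height $gq$. This takes $\cO(1)$ time by table lookup. Then $\theta_g(i)$ is the maximum of these numbers over the intervals containing $i$. These sliding maxima take $\cO(N)$ time for each $g$.
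\end{proof}

\subsection{Encoding the Positions}\label{sec:encoding}

A \emph{layout} is a pair $(\pi,o)$ of a profile and an integer $o\in[0,q)$. It defines the heights $a_j=\min\{q\pi(j)+o,2K\}$ for $j\in[0,K)$; we also set $a_{-1}=0$ and $a_K=2K$. We encode each position $i$ in all $q$ layouts $(\pi_i,o)$. For every phase $j$, one of them has $a_j=a(i,j)$.

For a digit $z$, let
\[
\code(z)=z[0]\,0^4\;z[1]\,0^4\cdots z[d-1]\,0^4\;0^{5d},
\]
a string of length $10d$. For a position $i$ and one of its layouts, let $Y_j=y_{a_{j-1}}(i)\cdots y_{a_j-1}(i)$ for $j\in[0,K]$; this string may be empty. Define
\[
\begin{array}{ccccccccc}
A&=&Y_0&0^{10d}&Y_1&0^{10d}&\cdots&0^{10d}&Y_K,\\[2pt]
B&=&0^{|Y_0|}&\code(x_0(i))&0^{|Y_1|}&\code(x_1(i))&\cdots&\code(x_{K-1}(i))&0^{|Y_K|}.
\end{array}
\]
Both have length $r=12h\le\frac34\lambda$. Each position receives an independent, uniformly random \emph{color} $\col(i)\in\{0,1\}^{4d}$. The \emph{plain encoding} of $i$ in this layout is $A\cdot\col(i)\cdot B$.

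A \emph{family} consists of the encodings with the same layout and the same value of $\lfloor i/2^{2h}\rfloor$, so it has at most $2^{2h}$ members. Let $k_0=r+4d$. For each layout, we greedily pack its families into \emph{bins} of at most $2^{k_0}/8$ encodings. All bins of a layout except one hold at least $2^{k_0}/16$ encodings. There are thus at most $16qN/2^{k_0}+q2^d=\cO(qN/2^{k_0})$ bins. We number them with strings of the smallest possible common length $b$, and set $k=k_0+b$. Then $8qN\le2^k=\cO(qN)$. The families and bins do not depend on any random choice.

Each family receives an independent, uniformly random \emph{mask} of $2r+4d$ bits. The \emph{final encoding} is the exclusive or of the plain encoding and the mask, with the bin number inserted after the first $r$ bits. It has length $k+r$. Up to masking, its window at offset $t$ is
\begin{equation}\label{eq:window}
A[t\dd r)\cdot(\text{bin number})\cdot\col(i)\cdot B[0\dd t).
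\end{equation}

The $qN$ final encodings form an instance of \Census, because $k\ge\lambda$. We can tabulate $A$ and $B$ in $\cO(q2^{d+2h})$ entries, and there are $o(N)$ families. The instance is therefore built in $\cO(qN)$ time. We solve it once, before the first phase.

\subsection{Decoding One Digit}

Fix a position $i$ and a phase $j$. Let $a=a(i,j)$, and consider the encoding of $i$ in the layout $(\pi_i,a\bmod q)$, for which $a_j=a$. Let $t=ad+10dj$. Then:
\begin{itemize}
\item $A[t\dd r)$ starts with $0^{10d}$ and holds exactly the digits $y_a(i),\dots,y_{2K-1}(i)$;
\item $B[0\dd t)$ holds exactly the digits $x_0(i),\dots,x_{j-1}(i)$, and $B[t\dd t+10d)=\code(x_j(i))$.
\end{itemize}
Suppose that we know the window at offset $t$ and the mask. We recover $x_j(i)$ in steps $u=1,\dots,2d$. A \emph{candidate} at step $u$ is a string $z$ of length $\min\{u,d\}$. For $e\le u$, its \emph{$e$th window} is the window at offset $t+5e$ that the encoding would have if $x_j(i)$ started with $z$. The candidate \emph{survives} step $u$ if, for every $e\in[1,u]$, the census marks its $e$th window at offset $t+5e$. The true prefix of $x_j(i)$ always survives.

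\begin{lemma}\label{lem:survive}
At each step, the expected number of surviving candidates is at most $3$. The probability that a wrong candidate survives step $2d$ is at most $2^{1-d}$.
\end{lemma}
\begin{proof}
The cell $C(i,j,a)$ is light. Hence the probability that another of its positions has color $\col(i)$ is at most $\tau2^{-4d}=2^{-d}$. As there are at most $2^d$ candidates, this event contributes at most $1$ to the expectation. We now fix colors for which it does not occur, and we fix the mask of the family $F$ containing our encoding.

Consider a candidate at step $u$ whose first wrong bit is its $v$th bit, counting from $1$. Its windows $W_v,\dots,W_u$ are now fixed strings. We show that it survives with probability at most $4^{-(u-v+1)}$.

\emph{The same family.} Suppose that the encoding of $i'$ in $F$ has window $W_e$ at offset $t+5e$, for some $e\in[v,u]$. The two encodings share their layout and mask. By~\eqref{eq:window}, we get $i'\in C(i,j,a)$ and $\col(i')=\col(i)$, so $i'=i$. But $W_e$ contains the wrong $v$th bit, a contradiction.

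\emph{Other families.} Every window contains the bin number. So, if the candidate survives, there are families $F_v,\dots,F_u$ in the bin of $F$, all different from $F$, such that each of the events
\[
\mathcal E_e:\quad\text{some encoding in $F_e$ has window $W_e$ at offset $t+5e$}
\]
holds. Fix such a sequence of families. We bound the probability of $\mathcal E_e$ conditioned on $\mathcal E_v,\dots,\mathcal E_{e-1}$.
\begin{itemize}
\item If $F_e$ has not appeared earlier in the sequence, its mask is still uniform. The window has $k_0$ masked bits, so the probability is at most $|F_e|2^{-k_0}$.
\item Suppose that $F_e$ last appeared as $F_{e-g}$. Among the last $5g$ positions of the window, there are $4g$ at which all plain encodings of this layout are zero. The event $\mathcal E_e$ prescribes the mask of $F_e$ at these positions, and no earlier event involves these mask bits. The probability is at most $16^{-g}$.
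\end{itemize}
For any $F_v,\dots,F_{e-1}$, these bounds sum, over all choices of $F_e$, to at most $\frac18+\sum_{g\ge1}16^{-g}<\frac14$. A union bound over the sequences gives $4^{-(u-v+1)}$.

\emph{Summing up.} Let $m=\min\{u,d\}$. The expected number of wrong survivors is at most
\[
\sum_{v=1}^m2^{m-v}\,4^{-(u-v+1)}\le\tfrac12\cdot4^{-(u-m)}.
\]
This is at most $\frac12$ at every step and at most $4^{-d}$ at step $2d$. Both claims follow.
\end{proof}

\subsection{Decoding Many Digits Together}\label{sec:bulk}

Fix a phase $j$ and a bin whose layout has $a_j<2K$. They determine $a=a_j$ and $t$. Decoding involves only the bits of an encoding in the range $[t,t+k+10d)$. We call $25d$ of these bits \emph{local}. From left to right, they are the $10d$ padding bits starting at $t$, the $d$ bits holding $y_a$, the $4d$ bits holding the color, and the $10d$ bits holding $\code(x_j)$. The other bits in the range are \emph{global}.

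The window at offset $t+5u$ consists of all global bits and of $s=15d$ consecutive local bits, which we call its \emph{local window}. A \emph{row} is a bin together with values of its global bits; a phase has at most $2^{k-s}$ rows. Observe that the home and the profile of $i$ determine the layout, family, mask, and row of the encoding used to decode $x_j(i)$.

For a row and a step $u$, let $D_u$ be the restriction to this row of the census at offset $t+5u$. It has $2^s$ bits, which we index by local windows in colexicographic order. To obtain these vectors, we first use Lemma~\ref{lem:index} to split every vector of the census by bin number. In each phase, we then apply that lemma to $2d$ vectors of $2^{k_0}$ bits per bin. Over all phases, this takes $\cO(2^k\log\lambda)$ time.

The \emph{token} of $i$ consists of its local window at offset $t$ and the $10d$ mask bits that cover $\code(x_j(i))$.

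\begin{lemma}\label{lem:bulk}
Suppose that we are given $D_1,\dots,D_{2d}$ for one row, and $M_0\le2^s$ tokens of that row. Let $M_u$ be the total number of their candidates that survive step $u$. In
\[
\cO\Big(d2^s+d\sum_{u=0}^{2d}M_u+d^2(M_0+M_{2d})\Big)
\]
tape steps we can output, for each token in order, either its digit or a flag saying that several candidates survive step $2d$.
\end{lemma}
\begin{proof}
We keep an $\cO(d)$-bit record for each surviving candidate. It holds the token, its serial number, the candidate, and the current local window. The records are kept in colexicographic order of local windows. Initially this takes $\cO(d^2M_0)$ tape steps.

In step $u$, we replace each record by its one or two extensions. An extension drops the first five bits of the local window and appends five bits computed from the candidate and the mask. A stable sort by the five new bits restores the order, in $\cO(dM_{u-1})$ tape steps. We then scan the records together with $D_u$ and delete those whose window is not marked. Between two records, the head on $D_u$ advances by the difference of their indices, which we count down in binary. The scan takes $\cO(2^s+dM_{u-1})$ tape steps.

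Finally, we sort the survivors by serial number. If a token has a single survivor, then that survivor is its digit.
\end{proof}

\subsection{Implementing the Phases}

Each cell of phase $j$ is an interval of $L_j$. We cut $L_j$ into maximal intervals with a common home, and cut these greedily into \emph{segments} of at most $\tau$ positions. For a segment whose home has height $a+1$, we store:
\begin{itemize}
\item a \emph{descriptor} of the home, namely $x_0,\dots,x_{j-1}$, the height, and $\lfloor i/2^{(a+1)d}\rfloor$;
\item the packed list of the $6d$-bit \emph{entries} $(\pi_i,\col(i),y_a(i))$ of its positions.
\end{itemize}
For $j=0$, we have $a(i,0)=2$ for all $i$, and this representation is built in $\cO(N)$ time.

\begin{lemma}\label{lem:segments}
Each phase has $\cO(\lambda N/\tau)$ segments.
\end{lemma}
\begin{proof}
There are at most $2KN/\tau+2^h\cdot N/2^{2h}=\cO(\lambda N/\tau)$ heavy cells in a phase. The home of a position is the lowest heavy cell containing it. So, if two neighbors in $L_j$ have different homes, then one of these homes has an endpoint between them. The greedy cuts add at most $N/\tau$ segments.
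\end{proof}

Consequently, we may split every segment of every phase into $\cO(2^d)$ parts and spend $\lambda^{\cO(1)}$ time on each part, at a total cost of $o(N)$. We call such work \emph{negligible}.

\begin{lemma}\label{lem:phases}
Given the profiles and the census, the wavelet tree of $X$ can be built in $\cO(Nd+qN\log\lambda)$ expected time.
\end{lemma}
\begin{proof}
Phase $j$ has five steps.

\emph{Step 1: Form the tokens.} We number the entries of each segment and sort them by profile. This splits the segment into at most $2^d$ \emph{groups}. The positions of a group share their row and mask, and computing these is negligible work. One pass over the group then turns its entries into tokens.

\emph{Step 2: Decode.} We sort the groups by row. Within each row, we concatenate them into batches of at most $2^s$ tokens, all but one of which have at least $2^{s-1}$ tokens. There are $\cO(2^{k-s})$ batches, and we apply Lemma~\ref{lem:bulk} to each. We cut the answers back into groups and restore the original order within each segment.

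\emph{Step 3: Resolve the flags.} For a flagged entry, we know its node $x_0\cdots x_{j-1}$ and its rank in that node. Select queries on the levels already built lead to its position $i$, and we read $x_j(i)$ from $X$. Implementing select by binary search over rank, this takes $\lambda^{\cO(1)}$ time. By Lemma~\ref{lem:survive}, the expected cost over all phases is $o(N)$.

\emph{Step 4: Output $d$ levels.} We stably split each segment by the first bit of $x_j$, then by the second, and so on. Each of the $\cO(2^d)$ intermediate lists contributes a fragment to the bit-vector of one node. We append these fragments in the order of the segments and add rank support. We call the final lists \emph{pieces}. Sorting the pieces stably by $x_0\cdots x_j$ gives the order of $L_{j+1}$.

\emph{Step 5: Update the homes} (if $j+1<K$). Consider a piece whose positions $i$ have $a(i,j)=a$. Their cells of height at most $a$ remain light. For $e>a$, the cell $C(i,j+1,e)$ is the same for all $i$ in the piece. Every position $i'$ of this cell lies in the heavy cell $C(i,j,e)$. Hence $a(i',j)<e$, and the whole piece of $i'$ lies in $C(i,j+1,e)$.

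We therefore obtain the sizes of all these cells if each piece adds its length to a counter for each of its cells of height above its own value of $a$. With the counters in a balanced search tree, this work is negligible. It yields $a'=a(i,j+1)$, which is constant on the piece. If $a'>a$, then $y_{a'}(i)$ is part of the old descriptor, and we write it into all entries of the piece. Finally, we merge adjacent pieces with a common home and cut them into segments.

\emph{Analysis.} Every digit used in Step~4 is correct, whatever the random choices. Apart from Lemma~\ref{lem:bulk}, a phase makes $\cO(d)$ passes over $N$ records of $\cO(d)$ bits. By Lemma~\ref{lem:survive}, the calls to Lemma~\ref{lem:bulk} take $\cO(d2^k+d^2N)$ tape steps per phase in expectation. By Lemma~\ref{lem:tape}, all $K\le\lambda/d$ phases take $\cO(2^k+Nd)$ expected time. Preparing the vectors $D_u$ adds $\cO(2^k\log\lambda)$, and $2^k=\cO(qN)$.
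\end{proof}

\subsection{Putting It All Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $X$ consist of $N=2^\lambda$ strings of $h$ bits. We have $q=\cO(\lambda^{2\varepsilon/3}/\log\lambda)$. By Lemma~\ref{lem:sas-census} or Lemma~\ref{lem:sus-census}, the census of Section~\ref{sec:encoding} takes expected time
\[
\cO(qN\lambda^{1/2-\varepsilon}\log^2\lambda)=\cO(N\lambda^{1/2-\varepsilon/3}\log\lambda).
\]
The costs in Lemmas~\ref{lem:profile} and~\ref{lem:phases} are within the same bound.

For a general sequence, let $\lambda=\lceil\log N\rceil$ and split each element into $\cO(1)$ chunks of $h$ bits, padding the last chunk with zeros. For each chunk, we stably sort the elements by their earlier chunks. We append zeros to the resulting sequence of current chunks until it has length $2^\lambda$, and build its wavelet tree as above. The elements whose earlier chunks spell $u$ form an interval of this sequence. So the desired bit-vector $B_{uv}$ is a fragment of the bit-vector of node $v$ in the auxiliary tree. Rank queries locate these fragments top-down in $\cO(1)$ time each, and copying them takes $\cO(N)$ time in total.
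\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
Replace the integers by their ranks using radix sort, and build the wavelet tree. Each inversion corresponds to exactly one pair of a $1$ preceding a $0$ in some $B_v$, where $v$ is the longest common prefix of the two values. Table lookups count these pairs in $\cO(N)$ time. Kempa and Kociumaka~\cite{KK25} reduce \DM{} on $N$ words to counting inversions on $\cO(N)$ words, with a constant-factor overhead in time.
\end{proof}

\section{Listing All Shortest Absent Substrings}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $k=\lfloor\log n\rfloor+1$, so that the SASs have length at most $k$. It suffices to compute the $k$-spectrum of $S$. Indeed, a string $U$ occurs if and only if $U0$ or $U1$ occurs or $U$ is a suffix of $S$. All shorter spectra thus follow in $\cO(n/\log n)$ total time.

\emph{Step 1: Sample.} Let $h=\lfloor k/2\rfloor$ and $b=2\lceil\log k\rceil$. For each multiple $i$ of $h$ with $i+k+h\le n$, let $U_i=S[i\dd i+k)$ and $V_i=S[i+k\dd i+k+h)$. There are $N=\Theta(n/\log n)$ such samples. All but $\cO(k)$ length-$k$ fragments of $S$ have the form $U_i[t\dd k)\cdot V_i[0\dd t)$ with $t\in[0,h)$; we mark the others individually at the end. We radix sort the samples in colexicographic order of $U_i$ and build the wavelet tree of the resulting sequence of strings $V_i$.

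\emph{Step 2: Descend the tree.} For each node $v$ of depth $t<h$, we compute a \emph{stream}. It has one list for each $Q\in\{0,1\}^{k-t-b}$, in colexicographic order, and each list ends with a separator. The list of $Q$ holds the $b$-bit \emph{fields} $U_i[t\dd t+b)$ of the samples with $V_i[0\dd t)=v$ and $U_i[t+b\dd k)=Q$. The samples appear in the same order as in $B_v$.

The stream of the root is built directly. The streams of the children of $v$ are computed in one pass. We send each field to the child given by $B_v$, drop its first bit, and append $Q[0]$. The bit $Q[0]$ alternates from list to list, and we copy a separator to both children exactly when $Q[0]=1$. The streams have total length $\cO(h(Nb+2^{k-b}))=\cO(nb)$, and there are $\cO(\sqrt n)$ nodes.

\emph{Step 3: Collect.} A field $F$ in the list of $Q$ at node $v$ stands for the substring $FQv$. There are $h2^{k-b}=\cO(n/\log n)$ lists. For each string of length $k-b$, we concatenate the $h$ lists for which $Qv$ equals this string. We radix sort their fields and write the $2^b$-bit vector that marks them. This takes $\cO(nb^2)$ tape steps in total. Together, these vectors form the spectrum, up to an application of Lemma~\ref{lem:index}.

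By Lemma~\ref{lem:tape}, everything except the wavelet tree takes $\cO(n(\log\log n)^2/\log n)$ time. The case $\varepsilon=0$ is unconditional by~\cite{BGKS15,MNV16}.
\end{proof}

\section{Finding or Counting Shortest Unique Substrings}\label{sec:single}

All parts of Theorem~\ref{thm:single} use the following construction.

\begin{lemma}\label{lem:gadget}
Let $m=\Theta(\log n)$, and let $\mathcal A$ and $\mathcal B$ be lists of binary strings, each of length at least $m-1$, with total length $\cO(n)$. Let $\mathcal B'$ consist of $\mathcal B$ and the length-$(m-1)$ prefixes and suffixes of the strings in $\mathcal A$. In $\cO(n/\log n)$ time, we can build a string over $\{0,1,\#\}$ whose unique substrings of length at most $m$ are exactly the binary strings of length at most $m$ that occur once in $\mathcal A$ and never in $\mathcal B'$.
\end{lemma}
\begin{proof}
Write each string of $\mathcal A$ once and each string of $\mathcal B'$ twice, with $\#^m$ between them and at both ends. A substring of length at most $m$ that contains $\#$ is a block of letters $\#$, possibly preceded by a suffix or followed by a prefix of a listed string. This suffix or prefix has length at most $m-1$, so the substring occurs twice. For binary substrings the claim is immediate.
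\end{proof}

For part~(2), we need strings that contain everything except the patterns. We obtain them by interleaving de Bruijn sequences, an idea used for decodable sequences in~\cite{MEP96}.

\begin{lemma}\label{lem:cover}
Given $\cO(n/\log n)$ patterns of length $m=\Theta(\log n)$ with $m\le\log n$, we can build in $\cO(n/\log n)$ time a list $\mathcal B$ as in Lemma~\ref{lem:gadget} in which a binary string of length at most $m$ occurs if and only if it is not a pattern.
\end{lemma}
\begin{proof}
Let $F$ be a cyclic de Bruijn sequence of order $\lceil m/2\rceil$, and obtain $G$ by adding a zero to its longest block of zeros. Let $L=2|F||G|=\cO(n)$. Let $Z$ be the prefix of length $L+m-1$ of $F[0]G[0]F[1]G[1]\cdots$, where both sequences are read cyclically. Tables generate $Z$ in $\cO(n/\log n)$ time.

The lengths $|F|$ and $|G|$ are coprime. By the Chinese remainder theorem, every string of length $m$ occurs in $Z$ at least once and $\cO(1)$ times. Its occurrences are found in $\cO(1)$ time by looking up its even and its odd letters in tables of size $\cO(\sqrt n)$ for $F$ and $G$.

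Let $p_1<\dots<p_f$ be the occurrences of the patterns, and set $p_0=-1$ and $p_{f+1}=L$. We let $\mathcal B$ consist of the fragments $Z[p_j+1\dd p_{j+1}+m-1)$ for $j\in[0,f]$. They cover all length-$(m-1)$ fragments of $Z$, and exactly those length-$m$ fragments that are not patterns. Their total length is $\cO(L+fm)=\cO(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
\emph{Parts (1) and (3).} Remove duplicate patterns by radix sort. Apply Lemma~\ref{lem:gadget} with the patterns as $\mathcal A$ and the text as $\mathcal B$. The unique substrings of length at most $m$ are then exactly the patterns that do not occur in the text. So every pattern occurs if and only if the SUSs are longer than $m$. Otherwise, the number of SUSs is the number of patterns that do not occur, and we compare it with the number of all patterns.

\emph{Part (2).} There are $\cO(2^{m/2})=\cO(\sqrt n)$ distinct patterns with a period smaller than $m'=\lfloor m/2\rfloor$, and we test them using Lemma~\ref{lem:few}. Next, we cover the text by blocks of length $m'+m-1$ that start at the multiples of $m'$, truncating the last block. Every length-$m$ fragment lies in exactly one block, and each remaining pattern occurs at most once per block.

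For $g=1,\dots,\lceil\log\log n\rceil+1$, we let $\mathcal A$ contain each block independently with probability $2^{-g}$. We take $\mathcal B$ from Lemma~\ref{lem:cover}, apply Lemma~\ref{lem:gadget}, and accept if the SUS has length at most $m$. Such a SUS is necessarily a pattern that occurs in the text. For the largest $g$, we also look up every length-$m$ fragment of the sampled blocks in a bit-vector of the patterns, and accept on a match. These lookups take $\cO(n/\log n)$ expected time.

Suppose that a remaining pattern occurs in $c\ge1$ blocks. If $c\ge\log n$, the direct lookups find it with constant probability. Otherwise, we use the usual isolation argument. Some $g$ satisfies $2c\le2^g<4c$, and for this $g$, exactly one of the $c$ blocks is sampled with probability at least $\frac18$. The pattern is then unique, and we accept. There are $\cO(\log\log n)$ calls to the SUS algorithm, each on a string of length $\cO(n)$.
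\end{proof}

By the alphabet reduction in~\cite[Section~4]{source}, parts~(1) and~(2) also hold if the SUS algorithm handles only binary strings.

\end{document}
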